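\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cR}{\mathcal{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Optimal Dynamic Graph Coloring with Constant Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a dynamic graph can be colored when only a few vertices may change color per update. Let $N$ be the number of vertices and $\cR$ the maximum chromatic number.
For edge updates, we give a deterministic algorithm that maintains an $O(\cR\log N)$-coloring and recolors at most two vertices per update in the worst case. The best previous algorithms with constantly many recolorings used $O(\cR\log^3N)$ colors, or $O(\cR\log^2N\log\log N)$ with randomization.
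More generally, for every $2\le r\le N$, the optimal competitive ratio with $r$ recolorings per edge update is $\Theta(\log N/\log r)$. The lower bound allows amortization and holds even if the whole update sequence is known in advance.
For vertex updates the answer is very different. With $r$ recolorings per inserted vertex, the optimal ratio is $N^{1/(r+1)}$ up to polylogarithmic factors, with or without randomization. This extends the online lower bound of Halld\'orsson and Szegedy from $r=0$ to all $r$, and shows that the small-buckets algorithm of Barba et al.\ is essentially optimal.
\end{abstract}

\section{Introduction}

Graph coloring is one of the basic problems of combinatorial optimization, and it is unusually sensitive to changes in the input. One new edge can force an optimal coloring to change on a constant fraction of the vertices. If colors may never change, then the competitive ratio is almost linear~\cite{HS94}. Barba et al.~\cite{Barba} began the study of the ground between these extremes. They asked how many colors are needed when each update may be followed by a limited number of recolorings, a quantity also known as the \emph{recourse}.

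In this paper we answer this question in terms of the competitive ratio, for both edge and vertex updates. The case of most interest is constant recourse. There, two recolorings per edge update already give the optimal logarithmic ratio, while no constant number of recolorings per vertex update gives a subpolynomial one.

\subsubsection*{Definitions and Results.}

We consider simple graphs with at most $N\ge2$ vertices. An \emph{edge update} inserts or deletes one edge. A \emph{vertex update} inserts or deletes one vertex together with its incident edges. A \emph{recoloring algorithm} holds a proper coloring after every update. A \emph{recoloring} changes the color of one vertex; giving a new vertex its first color is not counted. An algorithm makes $r$ \emph{amortized} recolorings per update if it makes at most $rT$ recolorings on every sequence of $T$ updates. We write $\cR$ for the largest chromatic number that occurs in the sequence. An algorithm is \emph{$x$-competitive} if it never has more than $x\cR$ colors in use. For a randomized algorithm, recolorings are counted in expectation against an oblivious adversary. Logarithms are to base $2$.

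In Section~\ref{sec:upper} we give, for every $d\ge1$, a $d$-competitive algorithm for edge updates with $O(N^{1/d})$ amortized recolorings per update. The hidden constant is independent of $d$, so for $d=\lceil\log N\rceil$ the recourse is constant. We also obtain a number of colors proportional to the \emph{current} chromatic number, at the price of a factor $O(\log\cR)$ in recourse. Such a guarantee was asked for in~\cite{Barba}. In Section~\ref{sec:deam} we de-amortize the main algorithm. For every integer $2\le r\le N$, it is $O(\log N/\log r)$-competitive with at most $r$ recolorings per update in the worst case.

In Section~\ref{sec:edge} we prove the matching lower bound. We construct one explicit sequence of edge updates on which every sequence of colorings with $r$ amortized recolorings per update has ratio $\Omega(\log N/\log r)$. Thus amortization, randomization and knowledge of the future together improve the ratio by at most a constant factor. The hard sequence can have any chromatic number bound between $6\log N$ and $N^{1-\varepsilon}$. We do not claim tightness for graphs of constant chromatic number.

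In Section~\ref{sec:vertex} we turn to vertex updates. We show that a randomized algorithm with at most $d-\frac12$ amortized recolorings per vertex insertion has ratio $\Omega(N^{1/d}/(d\log^2N))$, even when there are no deletions. On such sequences, the small-buckets algorithm of~\cite{Barba} has ratio $O(dN^{1/d})$ with $d-1$ recolorings per vertex. So the exponent is exactly right for every $d$.

Like~\cite{Barba,SW}, we count recolorings rather than running time, and we assume access to a static coloring algorithm. Our main algorithm calls it once initially and once per inserted edge, and need not know $\cR$. If the static algorithm only finds $\cR'$-colorings, Theorems~\ref{thm:amortized} and~\ref{thm:worst} hold with $\cR'$ in place of $\cR$.

\subsubsection*{Related results.}

\emph{Dynamic graph coloring.} Barba et al.~\cite{Barba} gave two algorithms that handle both kinds of update. The small-buckets algorithm is $O(dN^{1/d})$-competitive with $O(d)$ recolorings, and the big-buckets algorithm is $O(d)$-competitive with $O(dN^{1/d})$ recolorings. They also showed, using edge updates on forests, that for constant $x$ an $x$-competitive algorithm needs $\Omega(N^{1/(x(2x-1))})$ recolorings. Our bounds show that the right exponent for general graphs is $\Theta(1/x)$.

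Solomon and Wein~\cite{SW} asked whether the small-buckets trade-off is the right one, and showed that it is not for edge updates. With $O(\beta)$ recolorings they achieve ratio $O(\beta^{-1}\log^3N)$ deterministically, and for constant $\beta$ they achieve $O(\log^2N\log\log N)$ with randomization. To our knowledge these were the best bounds for constant recourse. Section~\ref{sec:vertex} shows that for vertex updates the answer to their question is yes.

\emph{Online graph coloring.} Halld\'orsson and Szegedy~\cite{HS94} proved a lower bound of $\Omega(N/\log^2N)$ on the ratio of randomized online algorithms, and a near-linear bound survives if a constant fraction of the vertices may be recolored. For deterministic algorithms without recoloring, the bound was recently raised to $\Omega(N/\log N)$~\cite{KYY26}. No near-linear bound can hold once each vertex may be recolored once. Section~\ref{sec:vertex} builds on the hidden-color adversary of~\cite{HS94}. Randomized online coloring of bipartite graphs needs $\Omega(\log N)$ colors~\cite{V92,AS17,KYY25}. Section~\ref{sec:edge} borrows from this line of work the idea of merging components in an unpredictable orientation and tracking a potential; see in particular~\cite{KYY25}.

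\emph{Restricted graph classes.} For bipartite graphs without deletions, $1+2\log N$ colors and one recoloring per edge insertion suffice~\cite{KNNP}. For graphs of arboricity $\alpha$, an $O(\alpha\log N)$-coloring can be maintained in polylogarithmic time~\cite{HNW}. A separate line of work maintains $\Delta+1$ colors; see~\cite{GH26} and its references. Both $\alpha$ and $\Delta$ can be linear in $N$ on bipartite graphs.

\emph{Data structure dynamization.} Levels that are rebuilt at geometrically decreasing rates go back to Bentley and Saxe~\cite{BS80}. We take from~\cite{Barba} the buckets with private palettes and their primary and secondary copies. We take from~\cite{SW} the idea of treating recently inserted edges separately from a periodically recomputed coloring. Both of our lower bounds sum over time scales, in the spirit of the chronogram method~\cite{FS89}.

\subsection{Outline}

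In the algorithms of~\cite{Barba}, a vertex that loses its color starts again in the smallest bucket, and is recolored on every level as it climbs back. We avoid this fall. When a bucket is rebuilt, we store a coloring of the \emph{whole} graph, called a snapshot. Any vertex can later join the bucket with its snapshot color, unless an edge newer than the snapshot connects it to a member. One new edge therefore shuts a vertex out of at most one bucket. If a displaced vertex always joins the highest bucket open to it, each new edge costs its endpoints one level instead of all of them.

For the lower bound on edge updates, we start from the online game in which bipartite components are merged in pairs, each time in one of two orientations. We lay out all plays of this game in one fixed graph and replace each vertex by a group of $K$ vertices. The updates turn the groups along one play into cliques, and then move on to another play. The graph stays $O(K)$-colorable. Early stages of the game have many copies, so the algorithm cannot afford to recolor them when a later orientation changes. It must then use $\Omega(K)$ new colors per stage. Building a clique from nothing would take about $K/2$ updates per vertex, and these would pay for too many recolorings. We therefore keep the groups near the current play partly built.

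For vertex updates, we insert the vertices in nested blocks on $d$ time scales. Each vertex has a hidden color with one coordinate per scale, and a coordinate is revealed only after the corresponding block is complete. A large color class must be nearly constant in that coordinate. Since the algorithm rarely guesses it correctly, almost every vertex is recolored once per scale.

\section{Upper bound: Recoloring with snapshots}\label{sec:upper}

In this section and the next, the vertex set is fixed and all updates are edge updates. The main algorithm does nothing on a deletion, so we measure time in insertions. Let $G_t$ be the graph right after the $t$-th insertion, and $G_0$ the initial graph. The \emph{snapshot} $\varphi_t$ is a proper coloring of $G_t$ with colors in $\{1,\dots,\cR\}$.

We use integer parameters $s\ge2$, $d\ge1$ and $m\ge1$ with
\[
s^d\ge mN .
\]
The choice $m=1$ is enough for amortized bounds. A \emph{$j$-epoch} is a set of times $\{as^j,\dots,(a+1)s^j-1\}$ with $a\ge0$ an integer. Each $(j+1)$-epoch consists of $s$ consecutive $j$-epochs.

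The vertices are partitioned into \emph{buckets}. Each bucket has a private palette and a \emph{timestamp} $\tau$, and a vertex $v$ in the bucket has the $\varphi_\tau(v)$-th color of that palette. If there are $\beta$ buckets, we give the $i$-th one the palette $i,i+\beta,i+2\beta,\dots$, so no color exceeds $\beta\cR$.

An edge of the current graph is \emph{fresh} for a bucket if it was last inserted after the bucket's timestamp. We maintain the \emph{freshness invariant}: no bucket contains both endpoints of an edge that is fresh for it. An edge inside a bucket with timestamp $\tau$ is then an edge of $G_\tau$, and its endpoints have different colors. Hence the invariant implies that the coloring is proper.

\subsection{Snapshot algorithm}

There are $d$ \emph{levels}, numbered $0$ to $d-1$, each with $m$ buckets. The timestamp of a bucket on level $j$ is the start of the current $j$-epoch. At time $0$ we place all vertices in one bucket on level $d-1$.

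A bucket is \emph{blocked} for $v$ if it contains a neighbor $u$ of $v$ such that $uv$ is fresh for that bucket. To \emph{place} $v$, we put it in an unblocked bucket on the highest possible level. Such a bucket exists, because the timestamp on level $0$ is the current time and so no edge is fresh there.

The insertion at time $t$ is handled in three steps.
\begin{enumerate}
\item If both endpoints of the new edge are in the same bucket, take one of them out.
\item For every level $j$ such that $s^j$ divides $t$, take all vertices out of its buckets and set their timestamps to $t$.
\item Place the vertices that were taken out, one at a time.
\end{enumerate}
These steps preserve the freshness invariant, and so do deletions.

For the analysis only, we give each vertex $v$ a \emph{counter} $h(v)$ with initial value $md$. At each time $t\ge1$, we first decrease the counters of both endpoints of the new edge by one. We then take the largest $j\le d-1$ such that $s^j$ divides $t$, and \emph{raise} every counter that is below $m(j+1)$ to that value. Let $h_t(v)$ be the result.

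For $0\le j\le d-2$, a decrease from one of the values $m(j+1)+1,\dots,m(j+2)$ is called a \emph{$j$-drop}. Let $D_j(I)$ be the number of $j$-drops that have occurred at times in the set $I$. Each insertion causes two decreases, so
\begin{equation}\label{eq:drops}
\sum_{j}D_j(I)\le 2|I| .
\end{equation}

\begin{lemma}\label{lem:counter}
If $v$ is placed on level $j$ at time $t$, then $h_t(v)\le m(j+1)$.
\end{lemma}
\begin{proof}
Let $t'\le t$ be the last time at which $h(v)$ was raised, or $0$ if there is none. Then $h_{t'}(v)=m(i+1)$ for some $i\le d-1$ such that $s^i$ divides $t'$. Exactly $f=m(i+1)-h_t(v)$ edges have been inserted at $v$ after time $t'$. If $i\le j$, the claim is immediate.

Suppose that $i>j$. All $m(i-j)$ buckets on levels $j+1,\dots,i$ are blocked for $v$. Their timestamps are at least $t'$, so only those $f$ edges can block them. An edge blocks at most one bucket, namely the one containing its other endpoint. Hence $f\ge m(i-j)$, which gives $h_t(v)\le m(j+1)$.
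\end{proof}

\begin{lemma}\label{lem:population}
For $j\le d-2$, at most $D_j(F)/m$ distinct vertices are placed on level $j$ during a $(j+1)$-epoch $F$. For every $j\le d-1$, at most $2s^{j+1}/m$ distinct vertices are placed on level $j$ during a $j$-epoch.
\end{lemma}
\begin{proof}
Let $t_0$ be the start of $F$. Since $s^{j+1}$ divides $t_0$, every vertex has $h_{t_0}(v)\ge m(j+2)$. If $v$ is placed on level $j$ during $F$, then its counter has fallen to at most $m(j+1)$ by Lemma~\ref{lem:counter}. Counters fall in unit steps, so $v$ accounts for at least $m$ of the $j$-drops in $F$. This proves the first claim. The second follows from the first and~\eqref{eq:drops} if $j\le d-2$, and from $N\le s^d/m$ if $j=d-1$.
\end{proof}

\begin{theorem}\label{thm:amortized}
The snapshot algorithm is $md$-competitive and makes at most $1+3s/m$ amortized recolorings per edge insertion. In particular, for every $d\ge1$ there is a $d$-competitive algorithm with at most $3\lceil N^{1/d}\rceil+1$ amortized recolorings per edge update.
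\end{theorem}
\begin{proof}
There are $md$ buckets, which gives the ratio. Only vertices that are taken out are recolored, so we count these over $T$ insertions. Step 1 takes out at most $T$ vertices.

A vertex that step 2 takes out of level $j\le d-2$ was placed there during the $j$-epoch that just ended. By Lemma~\ref{lem:population}, the $s$ such epochs inside a $(j+1)$-epoch $F$ contribute at most $sD_j(F)/m$ vertices. By~\eqref{eq:drops}, the sum over all $F$ and $j$ is at most $2sT/m$. Level $d-1$ is emptied $\lfloor T/s^{d-1}\rfloor$ times and contributes at most $NT/s^{d-1}\le sT/m$.

For the last claim, take $m=1$ and $s=\lceil N^{1/d}\rceil$.
\end{proof}

\subsection{Using the current chromatic number}

Suppose that the graph $G$ starts without edges. For each $q=1,2,4,\dots$ we keep a $q$-colorable spanning subgraph $H_q$ of $G$. An inserted edge is added to $H_q$ if this leaves $H_q$ $q$-colorable, and a deleted edge is removed from $H_q$. Whenever $G$ itself is $q$-colorable, we add all missing edges to $H_q$, one at a time.

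We simulate a copy $A_q$ of the snapshot algorithm on $H_q$, with its own colors. Call a vertex \emph{$q$-complete} if all its edges are in $H_q$. Each vertex shows its color from $A_q$ for the least $q$ for which it is $q$-complete.

\begin{corollary}\label{cor:current}
For every $d\ge1$, one can maintain a proper coloring with at most $4d\,\chi(G)$ colors, where $G$ is the current graph, using $O(N^{1/d}\log(2\cR))$ amortized recolorings per edge update.
\end{corollary}
\begin{proof}
If two adjacent vertices use the same copy $A_q$, their edge is in $H_q$, so the coloring is proper. All vertices are $q$-complete for $q\ge\chi(G)$. Hence only copies with $q<2\chi(G)$ are shown, and by Theorem~\ref{thm:amortized} they use at most $\sum_{q<2\chi(G)}dq\le4d\,\chi(G)$ colors.

The color shown by $v$ changes only if, for some $q<2\cR$, either $A_q$ recolors $v$ or $v$ starts or stops being $q$-complete. For fixed $q$, each insertion into $G$ leads to at most one insertion into $H_q$ and to at most four changes of $q$-completeness. The bound now follows from Theorem~\ref{thm:amortized}.
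\end{proof}

\section{De-amortization}\label{sec:deam}

We now give each level $m$ \emph{primary} and $m$ \emph{secondary} buckets. The primary buckets on level $j$ have the start of the current $j$-epoch as their timestamp, and vertices are placed in primary buckets only. The secondary buckets are initially empty. Later they hold the vertices left over from the previous $j$-epoch, with their old timestamp and colors.

Let $R=\lceil6s/m\rceil$. The insertion at time $t$ is handled as follows.
\begin{enumerate}
\item If both endpoints of the new edge are in the same bucket, primary or secondary, take one of them out.
\item For every level $j$ such that $s^j$ divides $t$, exchange the roles of its primary and secondary buckets. Give the new primary buckets timestamp $t$.
\item If a vertex was taken out, place it.
\item Repeat $R$ times: if some secondary bucket is not empty, take a vertex from such a bucket on the lowest possible level and place it.
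\end{enumerate}

\noindent\textbf{Analysis.}
Steps 1, 3 and 4 preserve the freshness invariant. Step 2 preserves it and changes no color, provided that the new primary buckets are empty. We now prove that they are. The proofs of Lemmas~\ref{lem:counter} and~\ref{lem:population} use only the placement rule and the timestamps of the primary buckets, so both lemmas still apply.

\begin{lemma}\label{lem:empty}
At the end of every $j$-epoch, the secondary buckets on level $j$ are empty.
\end{lemma}
\begin{proof}
Consider the earliest failure, say at the end of the $j$-epoch $E$. This is not the first $j$-epoch, so let $E^-$ be the one before it. No vertex enters the secondary buckets on level $j$ after the exchange at the start of $E$. They therefore hold a vertex throughout $E$. Hence each of the $Rs^j$ repetitions in step 4 during $E$ takes a vertex from a level $i\le j$, and at least one more vertex remains on level $j$.

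We bound this total from above. A vertex that lies in a secondary bucket on level $i$ during some $i$-epoch was placed on level $i$ during the previous $i$-epoch. It leaves that bucket at most once during the epoch. By Lemma~\ref{lem:population}, level $j$ thus contributes at most $2s^{j+1}/m$, including the remaining vertex.

For $i<j$, the relevant previous $i$-epochs lie in $E^-\cup E$. This set is a union of $(i+1)$-epochs, each containing $s$ of the $i$-epochs. By Lemma~\ref{lem:population}, level $i$ contributes at most $sD_i(E^-\cup E)/m$. By~\eqref{eq:drops}, these terms sum to at most $4s^{j+1}/m$. Altogether,
\[
Rs^j+1\le 6s^{j+1}/m\le Rs^j,
\]
which is a contradiction.
\end{proof}

The algorithm has $2md$ buckets and recolors at most $1+R$ vertices per insertion. Given an integer $r\ge2$, take $m=12$ and $s=2r-2$, so that $R=r-1$, and take the least $d$ with $s^d\ge12N$. We obtain the following result.

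\begin{theorem}\label{thm:worst}
For every integer $r\ge2$, there is a deterministic algorithm for edge updates with competitive ratio
\[
24\left\lceil\frac{\log(12N)}{\log(2r-2)}\right\rceil
\]
that recolors at most $r$ vertices per insertion and none per deletion. In particular, two recolorings per update suffice to maintain an $O(\cR\log N)$-coloring.
\end{theorem}

\section{Lower bound for edge updates}\label{sec:edge}

Fix integers $r\ge1$ and $K\ge L\ge1$, and let $s=18r+1$ and $q=2s$. We build a $6K$-colorable graph $G(x)$ for each $x\in\{0,1\}^L$, all on the same vertex set. The update sequence moves through these graphs in a fixed order. We then show that any sequence of colorings with $r$ amortized recolorings per update uses more than $KL/4$ colors.

\subsection{On classes and sides}

A \emph{node} is a binary string $y=y_1\cdots y_k$ with $0\le k\le L$. A \emph{class} of \emph{depth} $k$ is a triple $(y,u,b)$, where $y$ is a node of length $k$, $u=u_{k+1}\cdots u_L$ is a binary string of length $L-k$, and $b\in\{0,1\}$. Informally, $y$ records the orientations of the first $k$ merges, $u$ names a component, and $b$ names one of its two sides.

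The \emph{side} $\Sigma(y,u,b)$ is the set of classes defined as follows. For $k=0$ it contains only $(y,u,b)$. For $k\ge1$, with $y'=y_1\cdots y_{k-1}$,
\begin{equation}\label{eq:side}
\Sigma(y,u,b)=\{(y,u,b)\}\ \cup\ \Sigma(y',0u,b)\ \cup\ \Sigma(y',1u,b\oplus y_k).
\end{equation}
We \emph{join} each class $(y,u,b)$ to every class in $\Sigma(y,u,1-b)$.

\begin{observation}\label{obs:classes}
\begin{enumerate}
\item[(a)] If two classes are joined, then either the node of one is a proper prefix of the node of the other, or they have the form $(y,u,0)$ and $(y,u,1)$.
\item[(b)] For every $x\in\{0,1\}^L$, the joins between classes whose nodes are prefixes of $x$ form a bipartite graph.
\item[(c)] For fixed $y$, the sides $\Sigma(y,u,b)$ are pairwise disjoint.
\end{enumerate}
\end{observation}
\begin{proof}
By induction on $k$, every class in $\Sigma(y,u,b)$ other than $(y,u,b)$ has a proper prefix of $y$ as its node, and its second entry ends with $u$. This gives (a).

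Fix $x$. Give each class $(y,u,b)$ of depth $k$, with $y$ a prefix of $x$, the parity of $b+\sum_{i>k}u_ix_i$. Since $y_k=x_k$, equation~\eqref{eq:side} shows by induction that all classes in $\Sigma(y,u,b)$ have the same parity as $(y,u,b)$. Joined classes therefore have different parities, which gives (b).

For (c), extend $y$ to any $x$. Sides with different $u$ are separated by the suffix of the second entry, and sides with the same $u$ are separated by parity.
\end{proof}

\subsection{On configurations}

Each class of depth $k$ consists of $s^{L-k}$ disjoint \emph{groups} of $K$ vertices. The vertices of a group are numbered $0,\dots,K-1$. There are $2^{L+1}$ classes of each depth, so the number of vertices is at most $2^{L+1}K\cdot2s^L=4Kq^L$. We add isolated vertices to reach any given $N\ge4Kq^L$.

For $x\in\{0,1\}^L$, the \emph{distance} $\delta_x(y)$ of a node $y$ is its length minus the length of the longest common prefix of $x$ and $y$. Classes and groups inherit the distance of their node. The \emph{configuration} $G(x)$ has two kinds of edges.
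\begin{itemize}
\item Any two vertices in joined classes are adjacent. These edges do not depend on $x$.
\item Vertices $a$ and $a'$ of a group at distance $\delta$ are adjacent if $\lfloor a/2^\delta\rfloor\ne\lfloor a'/2^\delta\rfloor$.
\end{itemize}
Thus a group at distance $0$ is a clique, and a group at distance $\delta$ is $\lceil K/2^\delta\rceil$-colorable.

\begin{lemma}\label{lem:chi}
Every configuration is $6K$-colorable.
\end{lemma}
\begin{proof}
We use a separate palette for each distance $\delta$. The joins between classes at distance $0$ form a bipartite graph by Observation~\ref{obs:classes}(b). If $\delta_x(y)\ge1$, every proper extension of $y$ has a larger distance. So by Observation~\ref{obs:classes}(a), the joins between classes at a fixed distance $\delta\ge1$ form a matching. In both cases $2\lceil K/2^\delta\rceil$ colors suffice. The total is
\[
2\sum_{\delta=0}^L\lceil K/2^\delta\rceil\le 2(2K+L)\le6K. \qedhere
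\]
\end{proof}

\begin{lemma}\label{lem:switch}
If $x$ and $x'$ agree in their first $k-1$ bits, then $G(x)$ and $G(x')$ differ in at most $8Kq^{L-k}$ edges.
\end{lemma}
\begin{proof}
A node whose distance changes has some length $j\ge k$ and begins with $x_1\cdots x_{k-1}$. There are $2^{j-k+1}$ such nodes of length $j$, and each carries $2q^{L-j}$ groups. Its old and new distances are both at most $j-k+1$. So in each of these groups, only pairs with the same value of $\lfloor a/2^{j-k+1}\rfloor$ can change, and there are at most $K2^{j-k}$ of them. Since $q\ge8$, the total is at most
\[
\sum_{j=k}^L2^{j-k+1}\cdot2q^{L-j}\cdot K2^{j-k}\le4Kq^{L-k}\sum_{i\ge0}(4/q)^i\le8Kq^{L-k}. \qedhere
\]
\end{proof}

\subsection{The update sequence}

Let $M\ge N^2$ be a multiple of $q^L$. The sequence has \emph{rounds} $t=0,\dots,M-1$. Define $x(t)\in\{0,1\}^L$ by
\[
x_k(t)=\lfloor t/q^{L-k}\rfloor\bmod2 .
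\]
Round $0$ builds $G(x(0))$ from the graph without edges. Round $t\ge1$ turns $G(x(t-1))$ into $G(x(t))$, making all deletions before any insertion. Every intermediate graph is a subgraph of a configuration, and is therefore $6K$-colorable.

Bit $k$ changes in at most $M/q^{L-k}$ rounds. Applying Lemma~\ref{lem:switch} to the first bit that changes in each round, we see that the number of updates is at most
\begin{equation}\label{eq:updates}
N^2+8KLM\le9KLM .
\end{equation}

Now fix any sequence of proper colorings of these graphs. Choose one \emph{representative} group in each class. Let $P_t(k,u,b)$ be the set of colors that appear, at the end of round $t$, on the representatives of the classes in $\Sigma(x_1(t)\cdots x_k(t),u,b)$. Let $\Phi_k(t)$ be the average of $|P_t(k,u,b)|$ over the $2^{L-k+1}$ pairs $(u,b)$, and let $\Phi_k$ be the average of $\Phi_k(t)$ over all rounds.

At the end of round $t$, the representative of the class $(x_1(t)\cdots x_k(t),u,b)$ is a $K$-clique, and it is completely adjacent to the opposite side. Its $K$ colors lie in $P_t(k,u,b)\setminus P_t(k,u,1-b)$. Hence $\Phi_0=K$, and
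\begin{equation}\label{eq:sides}
|P_t(k,u,0)\sd P_t(k,u,1)|\ge2K,
\end{equation}
where $\triangle$ denotes the symmetric difference.

\begin{lemma}\label{lem:gain}
For $1\le k\le L$, let $R_k$ be the total number of recolorings of vertices in representatives of depth less than $k$. Then
\[
\Phi_k\ge\Phi_{k-1}+\frac K2-\frac{s^{L-k}R_k}{2M}.
\]
\end{lemma}
\begin{proof}
Pair each round $t$ that has $x_k(t)=0$ with the round $t'=t+q^{L-k}$. Since $q$ is even and $q^L$ divides $M$, this pairs up all rounds. Moreover, $x_k(t')=1$, and $x(t)$ and $x(t')$ agree in their first $k-1$ bits.

Fix a pair $(t,t')$ and a string $u\in\{0,1\}^{L-k}$. For $b\in\{0,1\}$ let
\[
S_b=P_t(k-1,0u,b),\qquad T_b=P_t(k-1,1u,b),
\]
and define $S'_b$ and $T'_b$ in the same way for round $t'$. The primed and unprimed sets are the color sets of the same four disjoint sets of vertices. Let $\rho_u$ be the number of these vertices whose colors at the ends of rounds $t$ and $t'$ differ. Then
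\[
\sum_b\bigl(|S_b\sd S'_b|+|T_b\sd T'_b|\bigr)\le2\rho_u .
\]
By~\eqref{eq:sides} and the triangle inequality,
\[
2K\le|T_b\sd T_{1-b}|\le|T_b\sd S_b|+|S_b\sd S'_b|+|S'_b\sd T'_{1-b}|+|T'_{1-b}\sd T_{1-b}| .
\]
Summing over $b$ gives
\[
\sum_b\bigl(|S_b\sd T_b|+|S'_b\sd T'_{1-b}|\bigr)\ge4K-2\rho_u .
\]
By~\eqref{eq:side}, we have $P_t(k,u,b)\supseteq S_b\cup T_b$ and $P_{t'}(k,u,b)\supseteq S'_b\cup T'_{1-b}$. Using $2|X\cup Y|=|X|+|Y|+|X\sd Y|$, we obtain
\[
\sum_b\bigl(|P_t(k,u,b)|+|P_{t'}(k,u,b)|\bigr)\ge\frac12\sum_b\bigl(|S_b|+|T_b|+|S'_b|+|T'_b|\bigr)+2K-\rho_u .
\]
We sum over $u$ and divide by $2^{L-k+1}$ to get
\[
\Phi_k(t)+\Phi_k(t')\ge\Phi_{k-1}(t)+\Phi_{k-1}(t')+K-2^{-(L-k+1)}\sum_u\rho_u .
\]

By Observation~\ref{obs:classes}(c), $\sum_u\rho_u$ is at most the number of recolorings counted by $R_k$ that occur in rounds $t+1,\dots,t'$. Each round lies in this range for at most $q^{L-k}$ pairs. Summing over the $M/2$ pairs, dividing by $M$ and using $q=2s$ proves the lemma.
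\end{proof}

\begin{theorem}\label{thm:edge}
Let $r\ge1$, $K\ge L\ge1$ and $N\ge4K(36r+2)^L$ be integers. There is a sequence of edge updates on $N$ vertices, in which every graph is $6K$-colorable, with the following property. Every sequence of proper colorings that makes at most $r$ recolorings per update on average uses more than $KL/4$ colors at some moment.
\end{theorem}
\begin{proof}
Let $A_j$ be the number of recolorings of vertices of depth $j$. By~\eqref{eq:updates}, $\sum_jA_j\le9rKLM$. Choose the representatives uniformly at random. Then $\E[R_k]=\sum_{j<k}A_j/s^{L-j}$, so
\[
\sum_{k=1}^Ls^{L-k}\,\E[R_k]=\sum_jA_j\sum_{k=j+1}^{L}s^{j-k}\le\frac{9rKLM}{s-1}=\frac{KLM}2 .
\]
Summing Lemma~\ref{lem:gain} over $k$ gives
\[
\E[\Phi_L]\ge K+KL/2-KL/4>KL/4 .
\]
Since $\Phi_L$ is an average of numbers of colors in use at one moment, the theorem follows.
\end{proof}

The update sequence does not depend on the colorings, so the theorem applies to algorithms that know it in advance. The proof is linear in the $A_j$, so it also applies when recolorings are counted in expectation.

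\begin{corollary}\label{cor:tight}
For all integers $2\le r\le N$, the optimal competitive ratio with $r$ recolorings per edge update is $\Theta(\log N/\log r)$. This holds for worst-case and amortized recourse, and for deterministic, randomized and offline algorithms. For fixed $\varepsilon>0$ and $6\log N\le\cR\le N^{1-\varepsilon}$, the optimal number of colors on $\cR$-colorable graphs is $\Theta(\cR\log N/\log r)$.
\end{corollary}
\begin{proof}
The upper bounds are Theorem~\ref{thm:worst}. For the first lower bound, take $K=L=\lfloor\log N/(9\log r)\rfloor$. If $L\ge1$, then $4L(36r+2)^L\le(148r)^L\le r^{9L}\le N$, and Theorem~\ref{thm:edge} gives a ratio above $L/24$. For the second, take $K=\lfloor\cR/6\rfloor$ and $L=\lfloor\log(N/\cR)/\log(36r+2)\rfloor$. In either case, if $L=0$ then $\log N/\log r$ is bounded, and the claim follows by considering a clique.
\end{proof}

\section{Lower bound for vertex updates}\label{sec:vertex}

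In this section all updates are vertex insertions, and the algorithm may know $N$. We first recall the upper bound. Run the small-buckets algorithm of~\cite{Barba} with $d$ levels of $s=\lfloor N^{1/d}\rfloor+1$ buckets. A new vertex gets its own bucket on the lowest level. Whenever all $s$ buckets of a level are occupied, they are merged into one bucket on the next level and colored optimally. Since $s^d>N$, the top level never fills. So the algorithm is $ds$-competitive and recolors each vertex at most $d-1$ times. We show that this is nearly the best possible.

\subsection{On blocks and hidden colors}

We may assume that $d\le\log N$, as the bound we prove is trivial otherwise. Let
\[
z=N^{1/d},\qquad p=\lceil2\log z\rceil+2,\qquad k=16pd,\qquad s=\lfloor z/k\rfloor .
\]
Since $z\ge2$, we have $p\le5(\log N)/d$ and $k\le80\log N$. We may also assume that $z\ge k$, for the same reason as before. Then $s\ge z/(2k)$.

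\begin{lemma}\label{lem:sets}
There are sets $S_1,\dots,S_s\subseteq\Z_k$, each of size at least $k/4$, with the following property. For every $H\subseteq\Z_k$ of size $p$, fewer than $p$ of the sets have a translate that contains $H$.
\end{lemma}
\begin{proof}
Put each element in each set independently with probability $1/2$. By Hoeffding's inequality, some set is too small with probability at most $se^{-k/8}\le1/4$, since $k\ge16\log(4z^2)\ge8\ln(4s)$.

A fixed $H$ lies in a translate of a given $S_a$ with probability at most $k2^{-p}$, independently for different $a$. There are at most $k^ps^p$ choices of $H$ and $p$ indices. Since $2^p\ge4z^2\ge4k^2s$, the second property fails with probability at most $(k^2s2^{-p})^p\le1/4$.
\end{proof}

The vertices are the pairs $v=(a,y)$ with $a\in\{1,\dots,s\}^d$ and $y\in\Z_k^d$. We write $a_j(v)$ and $y_j(v)$ for their coordinates. There are $n=(ks)^d\le N$ vertices, and we insert them in lexicographic order.

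For $0\le j\le d$, a \emph{$j$-block} is a maximal set of vertices that agree in $a_1,\dots,a_j$. Each block is inserted consecutively. The \emph{end} of a block is the moment when the algorithm has finished processing its last vertex.

For $j\ge1$, each $j$-block $B$ receives an independent \emph{shift} $\xi_B$, chosen uniformly from $S_{a_j}$, where $a_j$ is the common $j$-th coordinate of its vertices. The \emph{hidden color} of $v$ is $\eta(v)\in\Z_k^d$, where
\[
\eta_j(v)=y_j(v)+\xi_B\qquad\text{for the $j$-block $B$ that contains $v$.}
\]
Let $u$ be inserted before $v$. If they lie in the same $d$-block, they are adjacent. Otherwise, let $j$ be the first index with $a_j(u)\ne a_j(v)$. Then $u$ and $v$ are adjacent if and only if
\begin{equation}\label{eq:adj}
\eta_j(u)\notin y_j(v)+S_{a_j(v)} .
\end{equation}

\begin{observation}\label{obs:hidden}
The graph has chromatic number $\cR=k^d$. The shift of a block $B$ affects no edge inserted up to the end of $B$.
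\end{observation}
\begin{proof}
Each $d$-block is a clique of size $k^d$, and its vertices have distinct hidden colors. Since $\eta_j(v)\in y_j(v)+S_{a_j(v)}$, condition~\eqref{eq:adj} implies $\eta_j(u)\ne\eta_j(v)$. So $\eta$ is a proper coloring. The shift $\xi_B$ enters~\eqref{eq:adj} only when $u\in B$ and $v$ comes after $B$.
\end{proof}

\subsection{Counting recolorings}

Fix $1\le j\le d$ and a $(j-1)$-block $W$. Let $B_1,\dots,B_s$ be the $j$-blocks of $W$, in order. Each is a union of $\mu=|W|/(s\cR)$ cliques, so an independent set has at most $\mu$ vertices in each $B_a$. We first show that independent sets use few values of $\eta_j$.

\begin{lemma}\label{lem:independent}
For every independent set $I\subseteq W$, there is a set $H\subseteq\Z_k$ with $|H|\le p$ such that $\eta_j(v)\in H$ for all but at most $p\mu$ vertices $v\in I$.
\end{lemma}
\begin{proof}
If $\eta_j$ takes fewer than $p$ values on $I$, we are done. Otherwise, scan $I$ in order of insertion and let $H$ consist of the first $p$ distinct values. Suppose that the last of these first appears in $B_a$.

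A vertex $v\in I\cap B_{a'}$ with $a'>a$ is not adjacent to any earlier vertex of $I$. By~\eqref{eq:adj}, $H\subseteq y_j(v)+S_{a'}$. By Lemma~\ref{lem:sets}, this is possible for at most $p-1$ indices $a'$. So the vertices of $I$ with a value outside $H$ lie in at most $p$ of the blocks, counting $B_a$.
\end{proof}

Call a vertex \emph{$j$-idle} if it has the same color at the end of its $j$-block and at the end of its $(j-1)$-block. Such a vertex received its color before the shift of its $j$-block had any effect.

\begin{lemma}\label{lem:idle}
Suppose that a deterministic algorithm never has more than $c$ colors in use, and let $\theta=c/(s\cR)$. The expected number of $j$-idle vertices in $W$ is at most
\[
\bigl(p\theta+4p/k+\sqrt{p\theta}\,\bigr)|W| .
\]
\end{lemma}
\begin{proof}
For a color $\gamma$, let $n_{a,\gamma}\le\mu$ be the number of vertices of $B_a$ that have color $\gamma$ at the end of $B_a$. For $h\in\Z_k$, let $X_{a,\gamma,h}$ be the number of these vertices with $\eta_j=h$. Note that $\sum_{a,\gamma}n_{a,\gamma}=\sum_{a,\gamma,h}X_{a,\gamma,h}=|W|$.

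Let $\mathcal F_a$ be generated by all shifts other than those of $B_a,\dots,B_s$. By Observation~\ref{obs:hidden}, $\mathcal F_a$ determines the coloring at the end of $B_a$. The shift of $B_a$ is independent of $\mathcal F_a$ and uniform on at least $k/4$ values. Hence
\[
\E[X_{a,\gamma,h}\mid\mathcal F_a]\le4n_{a,\gamma}/k .
\]
Define
\[
Y_{\gamma,h}=\sum_{a=1}^s\bigl(X_{a,\gamma,h}-\E[X_{a,\gamma,h}\mid\mathcal F_a]\bigr).
\]
The summands are martingale differences, so they are orthogonal, and
\begin{equation}\label{eq:variance}
\sum_{\gamma,h}\E[Y_{\gamma,h}^2]\le\sum_{a,\gamma,h}\E[X_{a,\gamma,h}^2]\le\mu|W| .
\end{equation}

For each of the at most $c$ colors $\gamma$ in use at the end of $W$, the $j$-idle vertices of $W$ with that color form an independent set. Let $H_\gamma$ be the set that Lemma~\ref{lem:independent} gives for it. The number of $j$-idle vertices in $W$ is at most
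\[
cp\mu+\sum_\gamma\sum_{h\in H_\gamma}\sum_aX_{a,\gamma,h}
\ \le\ cp\mu+\frac{4p}k|W|+\sum_\gamma\sum_{h\in H_\gamma}|Y_{\gamma,h}| .
\]
The last sum has at most $cp$ terms. However the sets $H_\gamma$ depend on the shifts, the Cauchy--Schwarz inequality bounds this sum by $(cp\sum_{\gamma,h}Y_{\gamma,h}^2)^{1/2}$. By Jensen's inequality and~\eqref{eq:variance}, its expectation is at most $(cp\mu|W|)^{1/2}$. The lemma follows because $c\mu=\theta|W|$.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $d\ge1$ be an integer. Every randomized algorithm that makes at most $d-\frac12$ expected amortized recolorings per vertex insertion, on graphs with at most $N$ vertices, has competitive ratio
\[
\Omega\!\left(\frac{N^{1/d}}{d\log^2N}\right),
\]
where the hidden constant is absolute. This holds against an oblivious adversary, without deletions, and on graphs of chromatic number at most $(80\log N)^d$.
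\end{theorem}
\begin{proof}
Suppose that the competitive ratio is at most $s/(64pd^2)$, and fix the random choices of the algorithm. In Lemma~\ref{lem:idle} we then have $p\theta\le1/(64d^2)$ and $4p/k=1/(4d)$. So for each $j$, the expected fraction of $j$-idle vertices is at most
\[
\frac1{64d^2}+\frac1{4d}+\frac1{8d}<\frac1{2d} .
\]
A vertex that is not $j$-idle is recolored after the end of its $j$-block and no later than the end of its $(j-1)$-block. These time intervals are disjoint for different $j$. Hence the expected number of recolorings exceeds $dn(1-\frac1{2d})=(d-\frac12)n$.

Averaging over the algorithm's random choices, we find a fixed choice of shifts for which it makes more than $(d-\frac12)n$ recolorings in expectation. This is a contradiction. The ratio therefore exceeds
\[
\frac{s}{64pd^2}\ge\frac{z}{2048\,p^2d^3}\ge\frac{N^{1/d}}{51200\,d\log^2N}. \qedhere
\]
\end{proof}

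Taking $d=r+1$, we see that the optimal ratio with $r$ recolorings per insertion is $N^{1/(r+1)}$ up to polylogarithmic factors. In particular, a polylogarithmic ratio requires $\Omega(\log N/\log\log N)$ recolorings per vertex update. The small-buckets algorithm attains this bound, also with deletions~\cite{Barba}.

\section{Conclusion}

We determined the optimal competitive ratio of dynamic graph coloring up to a constant factor for edge updates, for every recourse $2\le r\le N$, and up to polylogarithmic factors for vertex updates. With constant recourse, the first is logarithmic and the second is polynomial.

Both lower bounds use graphs whose chromatic number grows with $N$ when the recourse is constant. It is natural to ask whether bipartite graphs need $\Omega(\log N)$ colors with constant recourse per edge update. Likewise, do graphs of constant chromatic number need polynomially many colors with constant recourse per vertex update?

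Two questions concern the algorithm. We do not know whether a single recoloring per edge update suffices for a polylogarithmic ratio. We also do not know whether the factor $\log(2\cR)$ in Corollary~\ref{cor:current} can be removed.

Finally, the algorithm reads only a few entries of each snapshot. On graph classes that are easy to color, it may be possible to compute just those entries and obtain the same bounds with a small update time.

\end{document}
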